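\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\mad}{\mathrm{mad}}

\begin{document}
\title{\Large\bf The sharp sparsity threshold for $(2,d)^*$-choosability and paintability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(k,d)^*$-choosable if it can be colored from arbitrary lists of size $k$ so that no vertex shares its color with more than $d$ neighbors. In 2006, Havet and Sereni proved that maximum average degree less than $\frac{4d+4}{d+2}$ implies $(2,d)^*$-choosability, and that this bound cannot be raised above $4-\frac{2d+4}{d^2+2d+2}$.

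We close this gap for every $d\ge1$: maximum average degree at most $4-\frac{2d+4}{d^2+2d+2}$ suffices, even when the lists are revealed online. In particular, planar graphs of girth at least $7$ are $(2,1)^*$-choosable. For lists of any size $k\ge2$, we also show that bipartite graphs with maximum average degree at most $2k-\frac2{d+1}$ are $(k,d)^*$-choosable.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, although multigraphs occur in the proofs. The \emph{maximum average degree} $\mad(G)$ is the largest value of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. A planar graph of girth at least $g$ has maximum average degree less than $\frac{2g}{g-2}$.

A coloring has \emph{defect} $d$ if every color class induces a subgraph of maximum degree at most $d$. Following Cowen, Cowen and Woodall \cite{CCW}, $G$ is \emph{$(k,d)^*$-colorable} if it has such a coloring with $k$ colors. It is \emph{$(k,d)^*$-choosable} if, whenever each vertex is given a list of $k$ colors, such a coloring can be chosen from the lists. The list version is due to Eaton and Hull \cite{EH} and \v{S}krekovski \cite{S99}.

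The online version is a game (see \cite{HZ}). In each round Lister marks a nonempty set of uncolored vertices, and Painter gives a new color to a subset of them that induces maximum degree at most $d$. Painter loses if a vertex is still uncolored after being marked $k$ times. If Painter has a winning strategy, then $G$ is \emph{$(k,d)^*$-paintable}. This implies $(k,d)^*$-choosability, because Lister may present the colors of a list assignment one at a time.

\v{S}krekovski \cite{S00} began the study of $(2,d)^*$-choosability of planar graphs of given girth. Havet and Sereni \cite{HS} passed to general sparse graphs. Let $M(d,k)$ be the supremum of all $m$ such that every graph with $\mad(G)<m$ is $(k,d)^*$-choosable. They proved that
\[
\frac{4d+4}{d+2}\ \le\ M(d,2)\ \le\ 4-\frac{2d+4}{d^2+2d+2}.
\]
Hence planar graphs are $(2,1)^*$-choosable at girth $8$ and $(2,2)^*$-choosable at girth $6$. Hendrey and Wood \cite{HW} extended the lower bound to $M(d,k)\ge\frac{2d+2}{d+2}k$, and Kostochka and Xu \cite{KX1} improved it for $d=k=2$ by means of DP-coloring. For coloring without lists, Borodin, Kostochka and Yancey \cite{BKY} showed that the upper bound $\frac{14}5$ is the true threshold when $d=1$. Further sharp results are known when the two colors have very different defects \cite{BK,JKMX,KX2}. These results leave the following question open.

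\begin{question}\label{Q}
What is the value of $M(d,2)$?
\end{question}

We answer it for every $d\ge1$, with the best additive constant and in the online setting.

\begin{theorem}\label{main}
Let $d\ge1$. If every subgraph $H$ of a graph $G$ satisfies
\begin{equation}\label{sparse}
(d^2+2d+2)|E(H)|\le(2d^2+3d+2)|V(H)|+d-1,
\end{equation}
then $G$ is $(2,d)^*$-paintable, and hence $(2,d)^*$-choosable.
\end{theorem}

The next statement, a variant of the construction in \cite{HS}, shows that nothing in (\ref{sparse}) can be relaxed.

\begin{theorem}\label{sharp}
For every $d\ge1$ there are graphs $H_2,H_3,\dots$ that are not $(2,d)^*$-colorable, satisfy $(d^2+2d+2)|E(H_r)|=(2d^2+3d+2)|V(H_r)|+d$, and have $\mad(H_r)\to4-\frac{2d+4}{d^2+2d+2}$.
\end{theorem}

\begin{corollary}
For every $d\ge1$ we have $M(d,2)=4-\frac{2d+4}{d^2+2d+2}$. The threshold for $(2,d)^*$-paintability is the same.
\end{corollary}

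The values for $d=1,2,3$ are $\frac{14}5$, $\frac{16}5$ and $\frac{58}{17}>\frac{10}3$. This gives the following.

\begin{corollary}
Planar graphs of girth at least $7$ are $(2,1)^*$-paintable, and planar graphs of girth at least $5$ are $(2,3)^*$-paintable.
\end{corollary}

For bipartite graphs the method handles lists of every size. The case $d=0$ of the following statement is a theorem of Alon and Tarsi \cite{AT}.

\begin{theorem}\label{bip}
Let $k\ge2$ and $d\ge1$. Every bipartite graph $G$ with $\mad(G)\le2k-\frac2{d+1}$ is $(k,d)^*$-choosable.
\end{theorem}

In particular, bipartite planar graphs of girth at least $6$ are $(2,1)^*$-choosable. We do not decide whether this holds for all planar graphs of girth $6$, and we do not determine $M(d,k)$ for $k\ge3$.

Our approach is loosely related to an idea that Chen and Raspaud \cite{CR} used for $(3,1)^*$-choosability. They extend partial colorings through induced list assignments, and they treat a $4$-vertex with two recolorable $3$-neighbors as if it were a $3$-vertex. Here a potential measures how flexible a whole set of vertices is. The potential method is taken from \cite{BK,BKY}. Separate capacities for the two colors, and deleting an edge by reserving capacity at both ends, appear in \cite{JKMX,KX2}. The treatment of $2$-vertices as edges of a second kind, and the final minimization in Section~\ref{disch}, follow \cite{KX2}; the latter goes back to Lov\'asz \cite{L}. Our main new tool is a rounding term in the potential, which counts cycles through vertices that still have both colors.

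\section{Notation}

Fix $d\ge1$ and put $N=d+1$. A \emph{system} $S$ is a loopless multigraph on a vertex set $V$, in which every vertex $v$ has two \emph{tolerances} $t_1(v),t_2(v)\in\{0,\dots,N\}$. Its edges are called \emph{joins} and are of two kinds, \emph{edges} and \emph{links}. A link stands for a path through a $2$-vertex. Degrees and connectivity refer to all joins. Put $T(v)=t_1(v)+t_2(v)$, and call $v$ \emph{forced} if one of its tolerances is $0$.

Color the vertices with $1$ and $2$. An edge is \emph{violated} if its ends have the same color, and a link is \emph{violated} if its ends have different colors. So, once one end of a join is colored, exactly one color of the other end violates it. A violated edge puts one unit of \emph{load} on each end. A violated link puts one unit on one end, and the choice of this end is part of the coloring. The coloring is \emph{good} if every vertex $v$ of color $i$ has load less than $t_i(v)$.

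To \emph{lower} $t_i(v)$ is to replace it by $\max\{t_i(v)-1,0\}$. To \emph{protect} $v$ is to lower both of its tolerances. If $t_i(v)$ has been lowered $j$ times and $v$ has color $i$ in a good coloring of the new system, then $v$ can bear $j$ more units of load in the old system.

Write $e(X)$ and $\ell(X)$ for the numbers of edges and links inside $X\subseteq V$, and $e(X,Y)$ and $\ell(X,Y)$ for the numbers between disjoint sets. A \emph{boundary join} of $X$ has exactly one end in $X$, and $b(X)$ is the number of these. We call $X$ \emph{proper} if $\emptyset\ne X\ne V$. For connected $X$, let $\beta(X)=e(X)+\ell(X)-|X|+1$ be the dimension of its cycle space, and let $r(X)$ be the remainder of $\beta(X)$ modulo $N$. Define
\[
\lambda(X)=\sum_{v\in X}(T(v)-1)-Ne(X)-\ell(X),\qquad
g(X)=\sum_K\Big\lfloor\frac{\beta(K)}N\Big\rfloor,
\]
where $K$ runs over the components of the multigraph induced by the unforced vertices of $X$. The \emph{potential} of $X$ is $\kappa(X)=\lambda(X)-g(X)$. A set of negative potential is \emph{deficient}, and a system with no deficient set is \emph{admissible}.

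The cycle spaces of subgraphs with no common join are independent, and $\lfloor x+y\rfloor\ge\lfloor x\rfloor+\lfloor y\rfloor$. This gives the following facts, which we use freely.

\begin{observation}\label{obs}
{\rm(a)} The potential is additive over components, so deficient sets may be taken connected.

\noindent{\rm(b)} If $|X\cap Y|\le1$, then $g(X\cup Y)\ge g(X)+g(Y)$.

\noindent{\rm(c)} Deleting a join or a vertex, or lowering a tolerance, never increases $g$. Thus lowering a tolerance decreases $\kappa$ by at most $1$, while deleting an edge or a link inside a set increases its potential by at least $N$ or $1$, respectively.
\end{observation}

We next define the analogue of an induced list assignment. Let $W$ be proper and let $\varphi$ be a good coloring of the induced system $S[W]$. Some boundary joins of $W$ may be designated as \emph{covered}, provided $\varphi$ stays good when each of them adds one unit of load to its end in $W$. For each boundary join $xy$ with $y\notin W$, let $i$ be the color of $y$ that would violate it, and do the following:
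\begin{itemize}
\item if it is an uncovered edge, set $t_i(y)=0$;
\item if it is a covered edge or an uncovered link, lower $t_i(y)$;
\item if it is a covered link, do nothing.
\end{itemize}
The resulting system on $V\setminus W$ is the \emph{residual system} $S_\varphi$. Every good coloring of $S_\varphi$ combines with $\varphi$ into a good coloring of $S$.

For $X\subseteq V\setminus W$, let $\sigma(X)$ be $Ne(W,X)+\ell(W,X)$ minus the total decrease of the tolerances in $X$. Then $\sigma(X)\ge0$, and each covered edge ending in $X$ contributes at least $N-1$ to it. Put $\gamma(X)=g(X\cup W)-g(W)-g_\varphi(X)$, where a subscript indicates the system. By Observation~\ref{obs} we have $\gamma(X)\ge0$, and the definitions give
\begin{equation}\label{res}
\kappa_\varphi(X)=\kappa(X\cup W)-\kappa(W)+\sigma(X)+\gamma(X).
\end{equation}

\section{Proof of Theorem \ref{main}}

We first prove the following statement, and derive Theorem~\ref{main} from it in Section~\ref{game}.

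\begin{proposition}\label{core}
Every admissible system has a good coloring.
\end{proposition}

Let $S$ be a counterexample with the least total number of vertices and joins. Then $S$ is connected. It has at least two vertices, since $\kappa(\{v\})\ge0$ means $T(v)\ge1$. Whenever we construct a smaller system whose good colorings yield good colorings of $S$, that system must have a deficient set.

\subsection{Reducible configurations of $S$}

\begin{lemma}\label{basic}
The system $S$ has the following properties.

\noindent{\rm(A1)} Every proper set has potential at least $1$.

\noindent{\rm(A2)} No vertex is forced.

\noindent{\rm(A3)} There is no cut vertex.

\noindent{\rm(A4)} Every vertex $v$ has degree greater than $\max\{t_1(v),t_2(v)\}$.
\end{lemma}

\proof (A1) If $W$ is proper and $\kappa(W)=0$, take a good coloring $\varphi$ of $S[W]$. By (\ref{res}), $S_\varphi$ is admissible, a contradiction.

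(A2) Suppose $t_2(v)=0$, and take a join $vx$. Delete it and lower $t_1(v)$. If it is an edge, lower $t_1(x)$ too. A set containing exactly one of $v,x$ is proper and loses at most $1$. A set containing both loses nothing, because $N\ge2$. So the new system has a good coloring. In it $v$ has color $1$, and the join can be restored, with its load on $v$ if it is a violated link.

(A3) Suppose that $S$ is the union of two smaller systems $S[X_1]$ and $S[X_2]$ with $X_1\cap X_2=\{v\}$. Let $a_i$ be the least load of $v$ in a good coloring of $S[X_1]$ giving $v$ color $i$, and put $a_i=t_i(v)$ if there is no such coloring. Then $S[X_1]$ has no good coloring when $v$ has tolerances $(a_1,a_2)$, and $S[X_2]$ has none when $v$ has tolerances $(t_1(v)-a_1,t_2(v)-a_2)$. By minimality there are sets $Y_j\subseteq X_j$, both containing $v$, with
\[
\kappa(Y_1)\le T(v)-a_1-a_2-1,\qquad\kappa(Y_2)\le a_1+a_2-1.
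\]
Then $\kappa(Y_1\cup Y_2)\le\kappa(Y_1)+\kappa(Y_2)-(T(v)-1)<0$, a contradiction.

(A4) Suppose $\deg(v)\le t_1(v)$. Delete $v$, and lower $t_1(x)$ once for each edge $vx$. A good coloring of this system extends to $S$. Indeed, give $v$ color $1$ and the load of all its violated links, unless color $1$ violates every join at $v$; in that case color $2$ violates none.

So there is a deficient set $X$. If $v$ has $j$ edges and $s$ links to $X$, then $\kappa(X)<j$, and hence $j\ge2$ by (A1). On the other hand,
\[
\kappa(X)\ge\kappa(X\cup\{v\})+(j-2)N+1+s+(2N-T(v)).
\]
For $j\ge3$ the right side is at least $j$. Therefore $j=2$, $s=0$, $T(v)=2N$, and $X\cup\{v\}=V$ by (A1). Thus the only joins at $v$ are two edges $vx$ and $vy$.

If $x=y$, color $S-v$ and give $v$ the color not on $x$. Otherwise replace $v$ by a link $xy$. A set $Z$ containing $x$ and $y$ now has the old potential of $Z\cup\{v\}$, so there is a good coloring. If the link is not violated, give $v$ the color missing from $x$ and $y$. If it is violated, give $v$ the color of the end that carries its load. Then $v$ has load at most $1<N$, a contradiction.\qed

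For a set $A$ of edges, let $A_Y$ consist of those with an end in $Y$.

\begin{lemma}\label{cut}
Let $W$ be a connected proper set, and let $A$ be a set of boundary edges of $W$ such that $\kappa(Y)\ge2|A_Y|$ for all $Y\subseteq W$. Then there is a connected set $X\subseteq V\setminus W$, adjacent to $W$, with the following properties.

\noindent{\rm(B1)} $\kappa(X\cup W)+(N-1)|A_X|<\kappa(W)$.

\noindent{\rm(B2)} $\kappa(X)<Ne(W,X)+\ell(W,X)-(N-1)|A_X|$.

\noindent{\rm(B3)} If $X=V\setminus W$ and the two sides of {\rm(B1)} differ by $1$, then $b(W)+r(W)\le N$ and $A$ contains every boundary edge of $W$.
\end{lemma}

\proof For each edge of $A$, protect its end in $W$. By hypothesis $S[W]$ stays admissible, so it has a good coloring $\varphi$ in which the edges of $A$ are covered. Let $X$ be a connected deficient set of $S_\varphi$. It is adjacent to $W$. Now (B1) follows from (\ref{res}), and (B2) holds because its right side bounds the decrease of the tolerances in $X$.

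In the situation of (B3), equation (\ref{res}) gives $\sigma(X)=(N-1)|A|$ and $\gamma(X)=0$. The latter implies $g(V)\le g(W)+g(X)$. Since $\beta(V)=\beta(W)+\beta(X)+b(W)-1$, we obtain $r(W)+b(W)-1<N$.

Suppose that $xv\notin A$ is a boundary edge with $x\in W$, and let $i=\varphi(x)$. This edge contributes nothing to $\sigma(X)$, so $t_i(v)=N$. Hence $\deg(v)\ge N+1$ by (A4). Let $K_1,\dots,K_c$ be the components of $X\setminus\{v\}$. By (A3), each has a join to $W$. So at least $\deg(v)+c$ joins run between the $c+2$ connected sets $W,\{v\},K_1,\dots,K_c$, and
\[
\beta(V)\ge\beta(W)+\sum_j\beta(K_j)+\deg(v)-1\ge\beta(W)+\sum_j\beta(K_j)+N.
\]
As $v$ is forced in $S_\varphi$, we have $g_\varphi(X)\le\sum_jg(K_j)$. Thus $\gamma(X)\ge1$, a contradiction.\qed

Call a proper set \emph{light} if its potential is $1$. By (A1), light sets are connected.

\begin{lemma}\label{light}
A light set $Y$ has no boundary edge, and $3\le b(Y)\le N-r(Y)$.
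\end{lemma}

\proof Apply Lemma~\ref{cut} with $W=Y$ and $A=\emptyset$. By (B1) and (A1), $X\cup Y=V$ and $\kappa(V)=0$. So (B3) shows that $Y$ has no boundary edge and $b(Y)\le N-r(Y)$. By (A3) and (A4), $b(Y)\ge2$. In particular,
\begin{equation}\label{rem}
r(Y')\le N-2\quad\text{for every light set }Y'.
\end{equation}

Suppose that $Y$ has exactly two boundary links $px$ and $p'x'$, with $p,p'\in Y$. Call a pair $(i,i')$ \emph{safe} if, when $x$ and $x'$ have colors $i$ and $i'$, we can color $Y$ so that its vertices bear all the loads, including those of the two links.

By (A1), $S[Y]$ stays admissible after $t_{3-i}(p)$ is lowered. So for each color $i$ of $x$, we can color $Y$ with no load on $x$ and at most one unit on $x'$. Taking $i'$ to be the color of $p'$ shows that $i$ is the first entry of a safe pair. The same statements hold with $x$ and $x'$ exchanged.

We claim that some pair $(i,i)$ is safe. If $p=p'$, take the color of $p$ in any good coloring of $S[Y]$. Otherwise add a link $pp'$ to $S[Y]$. This decreases any potential by at most $2$, and that of a light set by at most $1$, by (\ref{rem}). So there is a good coloring. Let $i$ be the common color of $p$ and $p'$ or, if the new link is violated, the color of the end that does not carry its load. This proves the claim, and we may assume that $(1,1)$ is safe.

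If $x=x'$, then $V=Y\cup\{x\}$ by (A3), and we give $x$ color $1$. So let $x\ne x'$. If $(2,2)$ is not safe, then $(1,2)$ and $(2,1)$ are. Delete $Y$ and lower $t_2(x)$. The result is admissible by (A1), and its good colorings extend to $Y$.

If $(2,2)$ is safe, replace $Y$ by a link $xx'$. Again good colorings extend to $Y$. Use primes for the new system. For a set $Z$ containing $x$ and $x'$ we have
\[
\lambda(Z\cup Y)=\lambda'(Z)+\lambda(Y)-1,\qquad g(Z\cup Y)\ge g'(Z)+g(Y).
\]
Hence $\kappa'(Z)\ge\kappa(Z\cup Y)\ge0$, and the new system is admissible, a contradiction.\qed

\subsection{The case $N\ge3$}

The system $S$ has an edge, for otherwise coloring every vertex $1$ is good by (A2). Call a set \emph{separating} if it has a boundary edge. By Lemma~\ref{light}, separating sets have potential at least $2$.

If $N\ge4$, delete an edge and protect both of its ends. A set containing exactly one end loses at most $2$. A set containing both loses at most $4$ and gains at least $N$. So the new system is admissible, a contradiction.

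For the rest of this subsection, let $N=3$.

\begin{lemma}\label{sep}
{\rm(C1)} Every separating set has potential at least $4$.

\noindent{\rm(C2)} No vertex is incident with two edges.
\end{lemma}

\proof (C1) Let $W$ be a separating set of least potential. It is connected. Suppose $\kappa(W)\in\{2,3\}$, and let $uv$ be a boundary edge with $u\in W$. Subsets of $W$ containing $u$ are separating, so Lemma~\ref{cut} applies with $A=\{uv\}$.

If $v\notin X$, then $X\cup W$ is separating and (B1) contradicts the choice of $W$. So $v\in X$, and (B1) gives $\kappa(W)=3$, $X\cup W=V$ and $\kappa(V)=0$. By (B3), the boundary of $W$ consists of $uv$ and at most two links. Now (B2) gives $\kappa(X)<3$, although $X$ is separating.

(C2) Suppose that $u$ is incident with two edges. Among the connected sets with at least two boundary edges, choose $W$ of least potential, taking $W=\{u\}$ if possible. Then $\kappa(W)\le T(u)-1\le5$. By (C1), Lemma~\ref{cut} applies to a set $A$ of two boundary edges.

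If $A_X=\emptyset$, then (B1) contradicts the choice of $W$. If $|A_X|=1$, then $X\cup W$ is separating and (B1) contradicts (C1). If $|A_X|=2$, then $\kappa(W)=5$, $X\cup W=V$ and $\kappa(V)=0$. So $W=\{u\}$ and $T(u)=6$. Now (B3) gives $\deg(u)\le3$, contrary to (A4).\qed

Fix an edge $uv$ and put $U=V\setminus\{u\}$, which is connected by (A3). By (C1) we have $T(u)\ge5$, so we may assume that $t_1(u)=3$ and $t_2(u)\in\{2,3\}$. Form $S_1$ from $S$ by deleting $uv$, giving $u$ the tolerances $(2,0)$, and lowering $t_1(v)$. A good coloring of $S_1$ is good for $S$, so $S_1$ has a deficient set.

\begin{lemma}\label{five}
{\rm(D1)} The only deficient set of $S_1$ is $V$. Moreover, $T(u)=6$, there are exactly five links at $u$, $\kappa(U)=4$ and $r(U)=0$.

\noindent{\rm(D2)} For every link $uq$, the vertex $q$ lies in a light subset of $U$.
\end{lemma}

\proof (D1) A set avoiding $u$ loses at most $1$. A set containing $u$ but not $v$ is separating and loses at most $4$. So any deficient set $X$ of $S_1$ contains $u$ and $v$. Put $X'=X\setminus\{u\}$. Let $c$ be the number of components of $X'$, and let $s$ be the number of links from $u$ to $X'$.

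Since $u$ is forced in $S_1$, we have $0>\kappa_1(X)\ge\kappa(X')-s$. The component of $X'$ containing $v$ is separating, so
\[
s\ge\kappa(X')+1\ge c+4.
\]
Hence $g(X)-g(X')\ge\lfloor(s+1-c)/3\rfloor\ge1$. We also have
\[
0>\kappa_1(X)\ge\kappa(X)+1-t_2(u)+g(X)-g(X').
\]
This forces $t_2(u)=3$, $\kappa(X)=0$ and $g(X)-g(X')=1$. Thus $X=V$, $c=1$, $s=5$ and $\kappa(U)=4$. Finally, $\beta(V)=\beta(U)+5$ and $g(V)=g(U)+1$ give $r(U)=0$.

(D2) Suppose not. Delete $u$, and protect $v$ and $q$. Subsets of $U$ containing $v$ have potential at least $4$, and those containing $q$ have potential at least $2$. So there is a good coloring. Let $q$ take the load of $uq$, if any. Some color of $u$ violates at most two of its other five joins, and this color completes a good coloring of $S$.\qed

To compare light sets, we use the function
\[
\rho(X)=\sum_{x\in X}(3T(x)-2)-10e(X)-4\ell(X).
\]
It is submodular and additive over components, and $\rho(X)=3\kappa(X)+1-r(X)$ for connected $X$. By Lemma~\ref{light}, a light set has exactly three boundary links, $r=0$ and $\rho=4$. Every other proper set has $\rho\ge5$. If two light subsets of $U$ meet or are adjacent, then their union has $\rho\le4+4-4$, so it is light. Hence the maximal light subsets of $U$ are pairwise disjoint and nonadjacent.

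No light subset of $U$ contains $v$, and $U$ is connected, so each has at most two links to $u$. Since five is odd, (D2) yields a maximal light subset $Y$ of $U$ with exactly one link $uq$ to $u$. Its other two boundary links go to $R=U\setminus Y$.

We claim that $\kappa(R)\ge6$. If $R$ is connected, this follows from
\[
\rho(R)=\rho(U)-\rho(Y)+8=13-4+8=17.
\]
Otherwise, the component of $R$ containing $v$ has potential at least $4$. Any other component is adjacent to $Y$, so it is not light and has potential at least $2$. This proves the claim.

Take a good coloring $\varphi$ of $S[Y]$ with $t_2(q)$ lowered, and let $S_2$ be the residual system of $S_1$ with respect to $\varphi$. If $\varphi(q)=2$, we regard $uq$ as covered. If $\varphi(q)=1$, it affects only $t_2(u)$, which is already $0$. In both cases $uq$ decreases no tolerance. So (\ref{res}), applied in $S_1$, gives
\[
\kappa_2(X)\ge\kappa_1(X\cup Y)-1\ \text{ if }u\notin X,\qquad
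\kappa_2(X)\ge\kappa_1(X\cup Y)\ \text{ if }u\in X.
\]
In the first case $\kappa_1(X\cup Y)\ge1$, by (C1) if $v\in X$ and by (A1) otherwise. In the second case $\kappa_1(X\cup Y)\ge0$ by (D1), unless $X=R\cup\{u\}$. For this last set, the tolerances in $R$ have decreased by at most $3$ in total, while $u$ is forced, has $T(u)=2$, and has four links to $R$. Thus
\[
\kappa_2(R\cup\{u\})\ge\kappa(R)-3+1-4\ge0.
\]
So $S_2$ is admissible, and $S$ has a good coloring, a contradiction.

\subsection{Discharging for $N=2$}\label{disch}

Let $N=2$. By Lemma~\ref{light} there is no light set, so every proper set has potential at least $2$. In particular $T(v)\in\{3,4\}$ for each vertex $v$, and $\deg(v)\ge3$ by (A4). Also, deleting one vertex and protecting another leaves an admissible system. Note that among any $T(v)-1$ joins at $v$ whose other ends are colored, some color $i$ of $v$ violates fewer than $t_i(v)$.

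\begin{lemma}\label{small}
{\rm(E1)} A vertex $v$ incident with no edge has degree at least $T(v)+1$.

\noindent{\rm(E2)} A vertex $v$ of degree $3$ with $T(v)=4$ is incident with three edges.
\end{lemma}

\proof (E1) Otherwise delete $v$ and protect the other end of one link, which takes the load of that link. At most $T(v)-1$ links remain, and $v$ can bear them.

(E2) By (E1), $v$ has an edge. If it has exactly one, delete $v$ and protect the other end of that edge. The coloring extends because $v$ has only $T(v)-1$ joins.

Suppose that $v$ has edges $vx,vy$ and a link $vz$. Delete $v$ and lower $t_1(x)$, $t_1(y)$ and $t_2(z)$. A connected deficient set $X$ must contain $x$, $y$ and $z$. But then $\beta(X\cup\{v\})=\beta(X)+2$, so $\kappa(X)=\kappa(X\cup\{v\})+3\ge3$. Hence there is a good coloring. If $x$ and $y$ have the same color, give $v$ the other color and the load of $vz$, if any. Otherwise give $v$ color $1$. Then just one edge at $v$ is violated, and its other end can bear the load. If $vz$ is violated, then $z$ has color $2$ and takes that load.\qed

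Give weight $4T(v)-2$ to each vertex $v$, weight $-10$ to each edge, and weight $-6$ to each link. Since $\lambda(V)\ge\lfloor\beta(V)/2\rfloor$, the total weight is
\[
4\lambda(V)+2-2\beta(V)\ge0.
\]
There is a single rule.

\medskip\noindent(R) Every join passes half of its weight to each of its ends.\medskip

A vertex $v$ with $j$ edges and $s$ links ends with weight $\omega^*(v)=4T(v)-2-5j-3s$.

{\bf Case} $T(v)=3$. If $j=0$, then $s\ge4$ by (E1), and $\omega^*(v)\le-2$. If $j\ge1$, then $\omega^*(v)\le10-5-6<0$.

{\bf Case} $T(v)=4$. If $j=0$, then $s\ge5$ by (E1), and $\omega^*(v)\le-1$. If $\deg(v)=3$, then $\omega^*(v)=-1$ by (E2). Otherwise $\omega^*(v)\le14-5-9=0$, with equality only when $j=1$ and $s=3$.

As the total is nonnegative, every vertex has tolerances $(2,2)$, one edge and three links. Let edges count $2$ and links count $1$, and choose colors that minimize the total count of violated joins. At each vertex the violated joins count at most $2$ out of $5$, since otherwise we could change its color. So the ends of a violated edge meet no violated link, and the violated links form disjoint paths and cycles. Orient these consistently and put each load on the head. Every vertex then has load at most $1$. This contradiction proves Proposition~\ref{core}.\qed

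\subsection{From systems to the painting game}\label{game}

Consider a more general game on a graph $H$ with \emph{budgets} $T(v)\in\{1,\dots,2N\}$. Each vertex may be marked twice. Whenever Lister marks $v$, he announces a tolerance in $\{0,\dots,N\}$. The first must be at least $T(v)-N$, and the two must sum to at least $T(v)$. Painter colors a set of marked vertices, each of which has fewer neighbors in that set than its announced tolerance. Define
\[
\bar\kappa(X)=\sum_{v\in X}(T(v)-1)-Ne(X)-\sum_K\Big\lfloor\frac{\beta(K)}N\Big\rfloor,
\]
where $K$ now runs over all components of $H[X]$. Observation~\ref{obs} holds for $\bar\kappa$ as well, with budgets in place of tolerances.

\begin{lemma}\label{paint}
If $\bar\kappa(X)\ge0$ for all $X\subseteq V(H)$, then Painter wins.
\end{lemma}

\proof Take a counterexample with $|V(H)|+|E(H)|$ least. It is connected.

Suppose that a proper set $W$ has $\bar\kappa(W)=0$. Give $H-W$ the budgets $T'(v)=T(v)-Ne(W,\{v\})$. As in (\ref{res}), every new potential is at least $\bar\kappa(X\cup W)\ge0$. In particular $T'(v)\ge1$, so each $v\notin W$ has at most one neighbor in $W$. In each round Painter first follows a winning strategy on $H[W]$. She then follows one on $H-W$, treating the tolerance of $v$ as $0$ if its neighbor in $W$ has just been colored. This affects each vertex at most once, so these tolerances are legal for $T'$, and she wins. Hence every proper set has $\bar\kappa\ge1$.

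Let $M$ be the set marked in the first round. If $M\ne V(H)$, choose an edge $uv$ with $u\in M$ and $v\notin M$. Delete it and decrease $T(u)$ and $T(v)$ by one. As in (A2), all potentials stay nonnegative, so Painter has a winning strategy in the smaller game. There is at most one round in which $u$ and $v$ are both marked. She follows the strategy, lowering the tolerances of $u$ and $v$ in that round. This leaves room for the edge $uv$, and she wins.

If $M=V(H)$, let $t_1(v)$ be the announced tolerance, and put $t_2(v)=\max\{T(v)-t_1(v),0\}$. This makes $H$ a system without links in which $\kappa\ge\bar\kappa$. Take a good coloring, which exists by Proposition~\ref{core}. Painter colors the first class now, and each remaining vertex when it is next marked. Its tolerance will then be at least $t_2(v)$, so she wins.\qed

With all budgets equal to $2N$, this is the game that defines $(2,d)^*$-paintability. For a connected set with $n$ vertices and $m$ edges, the condition $\bar\kappa\ge0$ says that
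\[
m-n+1\le N\big((2N-1)n-Nm\big)+N-1.
\]
Equivalently, $(N^2+1)m\le(2N^2-N+1)n+N-2$. Since $N=d+1$, this is (\ref{sparse}), and Theorem~\ref{main} follows.\qed

\section{Proof of Theorem \ref{sharp}}

A \emph{flag} on a pair $(w,w')$ consists of a new vertex $y$ adjacent to $w$, together with $d+1$ new vertices adjacent to $y$ and $w'$. We allow $w=w'$. In a $2$-coloring with defect $d$, if $w$ and $w'$ have the same color, then so does some vertex of the flag, and that vertex is adjacent to $w$ or $w'$.

Form $H_r$ from a path $w_1x_1w_2\cdots x_{r-1}w_r$ by adding $d$ flags on each pair $(w_i,w_i)$ and one flag on $(w_1,w_r)$. In a $2$-coloring with defect $d$, each $w_i$ has $d$ neighbors of its own color in its own flags. So $x_i$ differs from $w_i$ and $w_{i+1}$, and all the $w_i$ have the same color. The last flag then gives $w_1$ or $w_r$ one more neighbor of that color. Thus $H_r$ is not $(2,d)^*$-colorable.

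Put $p(H)=(2d^2+3d+2)|V(H)|-(d^2+2d+2)|E(H)|$. A flag contributes $-(2d+2)$ to $p$. So $w_i$ with its $d$ flags contributes $d+2$, while $x_i$ with its two edges contributes $-(d+2)$. Hence $p(H_r)=-d$.

Now let $H$ be an induced subgraph of $H_r$. The part of a flag lying in $H$ contributes at least $-(2d+2)$, and at least $0$ unless both $w$ and $w'$ lie in $H$. Suppose that $H$ meets the path in $c$ segments that contain some $w_i$. Then $p(H)\ge(d+2)c-(2d+2)$, and the last term can be dropped unless $w_1,w_r\in V(H)$. So $p(H)\ge-d$ always, and $p(H)\ge0$ unless $H$ contains the whole path. It follows that
\[
0<\mad(H_r)-\Big(4-\frac{2d+4}{d^2+2d+2}\Big)\le\frac{2d}{(d^2+2d+2)(2r-1)},
\]
which proves the theorem.\qed

\section{Proof of Theorem \ref{bip}}

Give each vertex $v$ a tolerance $t_c(v)\in\{0,\dots,N\}$ for each color $c$ of its list. Call $c$ \emph{available} at $v$ if $t_c(v)>0$, and let $T(v)$ be the sum of the tolerances at $v$. We show that if $G$ is bipartite and
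\[
\lambda(X)=\sum_{v\in X}(T(v)-1)-Ne(X)\ge0\quad\text{for all }X\subseteq V(G),
\]
then $G$ has a list coloring in which every vertex $v$ of color $c$ has fewer than $t_c(v)$ neighbors of color $c$. Theorem~\ref{bip} is the case in which all tolerances equal $N$, so that $T(v)=kN$.

Take a counterexample with $|V(G)|+|E(G)|$ least. Suppose that a proper set $W$ has $\lambda(W)=0$. Color $G[W]$, and make the color of each vertex of $W$ unavailable at its neighbors outside $W$. A set $X$ disjoint from $W$ then has new value at least $\lambda(X\cup W)\ge0$, so the coloring extends. Hence $\lambda\ge1$ on proper sets.

If the ends of an edge have at most one available color in common, delete the edge and lower the tolerance of that color, if there is one, at both ends. As in (A2), this preserves $\lambda\ge0$, and the edge can be restored after coloring. So the ends of every edge share at least two available colors.

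We finish with a standard ordering argument. Order all colors linearly. Give each vertex on one side of $G$ its least available color, and each vertex on the other side its greatest. No edge is then monochromatic, a contradiction.\qed

\end{document}
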